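\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fG}{\mathfrak{G}}
\let\ol\overline
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\dom}{dom}

\title{Measures on the Rado graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
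We classify the Harman--Snowden measures on the Fra\"iss\'e class of all finite graphs, over any field of characteristic other than~2. They form twelve planes. The planes are built from three graph invariants, which record completeness, connected components, and components of the complement. In characteristic~0, this also classifies the measures for the automorphism group of the Rado graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS} attached a rigid tensor category to each measure on a Fra\"iss\'e class. Deligne's interpolation category for the symmetric groups and the Delannoy category \cite{HSS} both arise in this way. They also raised the problem of classifying the measures on a given class. The answer has been missing for one of the most basic examples: the class $\fG$ of all finite graphs, whose limit is the Rado graph. We supply it here, for fields of characteristic other than~2.

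\subsection{Background}

A \emph{measure} on a Fra\"iss\'e class, with values in a field $k$, assigns a scalar $\nu(A \to B)$ to every embedding, subject to the following conditions:
\begin{enumerate}
\item Isomorphisms have value~1.
\item The value of a composition is the product of the values.
\item For embeddings $A \to B$ and $A \to A'$, we have $\nu(A \to B)=\sum \nu(A' \to B')$. The sum is over the isomorphism classes of amalgamations $B'$ in the class, that is, structures covered by copies of $B$ and $A'$ that agree on $A$ (and may overlap further).
\end{enumerate}
Measures have been classified for sets and total orders \cite{HS}, trees \cite{HNS}, and partial orders \cite{Sno2}, among other classes, and there is a finiteness theorem for distal classes with bounded automorphism groups \cite{NS}. The closest earlier work is the recent paper \cite{MCG}. It treats the Henson graphs and their complements, and passes to a limit to construct two ring-valued measures on $\fG$ \cite[Theorem~1.11]{MCG}. We know of no earlier classification for $\fG$ itself.

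Let $\nu$ be a measure on $\fG$. For a graph $H$, let $H^+$ be obtained by adding a vertex adjacent to all of $H$, and let $\dom(H)$ be the number of vertices of $H$ that are adjacent to all the others. We call
\begin{displaymath}
c(H)=\nu(H \to H^+)+\dom(H)
\end{displaymath}
the \emph{moment} of $H$. The moments determine $\nu$. The linear conditions on a measure leave them completely free, so we must solve a quadratic system with one unknown for every finite graph.

\subsection{Main results}

Write $\ol{H}$ for the complement of $H$, and $\comp(H)$ for the number of connected components. Subsets of a graph always carry the induced structure. Define three invariants:
\begin{align*}
\kappa(H) &= \text{1 if $H$ is complete, and 0 otherwise}, \\
\gamma(H) &= \textstyle\sum_{B \subset H} (-1)^{|B|} (1-\comp(B)), \\
\eta(H) &= 1-\#\{\text{components of $\ol{H}$ with at least two vertices}\}.
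\end{align*}
Each takes the value~1 on the empty graph. Complementing all graphs turns a measure $\nu$ into a measure $\ol{\nu}$, which we call its \emph{complement}.

\begin{maintheorem} \label{mainthm}
Let $k$ be a field of characteristic other than~2. For $\chi \in \{\kappa,\gamma,\eta\}$ and $n,m,\ell \in k$ with $m\ell=0$, there is a unique measure $\nu^{\chi}_{n,m,\ell}$ on $\fG$ with moments
\begin{displaymath}
c(\emptyset)=n+m+\ell, \qquad c(H)=n\chi(H)+m \quad (H \ne \emptyset).
\end{displaymath}
Every $k$-valued measure on $\fG$ is one of these, or the complement of one of these.
\end{maintheorem}

\begin{maincorollary} \label{maincor}
In characteristic other than~2, the space of measures on $\fG$ is a connected union of twelve planes. It is the product of the curve $m\ell=0$ with a union of six lines. Three of the six lines pass through one point, the other three pass through a second point, and there are exactly two further intersection points.
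\end{maincorollary}

The measures with $n=0$ are of the kind produced by Knop's degree functions \cite{Kno,Sno1}, and we claim no novelty for them. All the measures in the theorem also exist in characteristic~2, but we do not know if there are others in that case. Our results concern field-valued measures, so they do not describe the nilpotents in the ring carrying the universal measure.

\subsection{Other results}

The classification has the following consequences, proved in \S \ref{s:space}.

\textit{(a) Finite determination.} A measure is determined by the moments of the graphs with at most five vertices. Four vertices are not enough.

\textit{(b) Support.} Every measure vanishes on the three-vertex path or on its complement. In particular, no measure is regular.

\textit{(c) The oligomorphic group.} In characteristic~0, Theorem~\ref{mainthm} lists all measures for the automorphism group of the Rado graph.

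\subsection{Outline of the proof}

We regard a measure as an integral on the Rado graph for which the adjacency operator $T$ is self-adjoint (\S \ref{s:int}). This makes existence a short computation (\S \ref{s:exist}). As for a strongly regular graph, $T$ satisfies a quadratic equation modulo an operator of rank one. By taking leading terms, we attach a root $\theta(H)$ of this equation to every graph $H$ with at least two vertices. We call a measure \emph{split} if an edge and a non-edge receive different roots, and \emph{balanced} otherwise (\S \ref{s:three}). In the split case, self-adjointness determines almost every moment from smaller ones; the main exceptions are cycles and their complements (\S \ref{s:split}). In the balanced case, we show that $n=0$ gives the only solutions (\S \ref{s:bal}).

\subsection{Notation}

The following symbols are used throughout.
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
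\item[$K_j$, $I_j$] The complete and edgeless graphs on $j$ vertices
\item[$P_j$, $C_j$] The path and the cycle on $j$ vertices
\item[$\Omega$, $G$] The Rado graph and its automorphism group
\item[$\delta_a$, $e_a$] The indicator functions of $a \in \Omega$ and of its set of neighbors
\item[$N_a$, $M_a$] The functions $e_a+\delta_a$ and $1-N_a$
\item[$e_B$, $N_B$, $M_B$] The products of $e_b$, $N_b$, $M_b$ over a finite set $B \subset \Omega$
\end{description}

\section{Measures and integrals} \label{s:int}

In \S \ref{s:int}, we express the measure axioms in terms of operators, and set up the tools used in the classification.

\subsection{Integrals}

Let $A \subset \Omega$ be finite, and let $G(A)$ be its pointwise stabilizer. A \emph{type} over $A$ is a subset $p \subset A$. A vertex $x \notin A$ has type $p$ if $p$ is its set of neighbors in $A$. We write $1_p$ for the indicator function of the infinite set of such vertices. Let $\cC(A)$ be the algebra of $G(A)$-invariant functions $\Omega \to k$, and let $\cC$ be the union of the $\cC(A)$. The $\delta_a$ with $a \in A$, together with the $1_p$, form a basis of $\cC(A)$. We obtain other bases on replacing the $1_p$ by the $e_B$, the $N_B$, or the $M_B$, with $B \subset A$.

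An \emph{integral} is a $G$-invariant linear form $\int \colon \cC \to k$ with $\int \delta_a=1$. Integrals are the normalized weak measures of \cite[\S 2.4]{Sno2}. An integral is freely specified by the graph invariant $c(H)=\int N_H$. Given an integral, define operators on $\cC$ by
\begin{displaymath}
(Tf)(x)=\int e_x f, \qquad (Jf)(x)=\int f.
\end{displaymath}
Both preserve each $\cC(A)$.

\begin{proposition} \label{prop:int}
Measures on $\fG$ correspond bijectively to integrals for which $T$ is self-adjoint, that is, $\int f \cdot Tg=\int Tf \cdot g$ for all $f,g \in \cC$. The moment of $H$ is $\int N_H$.
\end{proposition}

\begin{proof}
Write $\nu(x/A)$ or $\nu(p/A)$ for $\nu(A \to A \cup \{x\})$, where $x$ has type $p$. We use \cite[Proposition~2.7]{HNS}, in the form given in \cite[\S 2.3]{Sno2}. It says that measures correspond to isomorphism-invariant rules $\nu(p/A)$ that satisfy, for distinct $x,y \notin A$,
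\begin{align*}
\nu(p/A) &= 1_p(y)+\nu(p/A \cup \{y\})+\nu(p \cup \{y\}/A \cup \{y\}), \\
\nu(x/A)\, \nu(y/A \cup \{x\}) &= \nu(y/A)\, \nu(x/A \cup \{y\}).
\end{align*}
The first equation says that $\int 1_p=\nu(p/A)$ defines an integral. The second says that the two iterated integrals agree on the indicator function of the $G(A)$-orbit of $(x,y)$. For the other orbits on $\Omega^2$ they agree automatically. Thus the second equation is Fubini's theorem for $G(A)$-invariant functions on $\Omega^2$. These functions are spanned by $f(x)g(y)$, $f(x)\delta_x(y)$, and $f(x)e_x(y)g(y)$, with $f,g \in \cC(A)$. Fubini's theorem is automatic for the first two kinds, and is the self-adjointness of $T$ for the third. Finally, $N_H-e_H$ is the indicator function of the vertices counted by $\dom(H)$.
\end{proof}

We identify a measure with its integral from now on. For the rest of \S \ref{s:int}, fix a measure and assume that $k$ is algebraically closed.

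\subsection{Eigenvalues}

Put $d=\int e_a$. For $a \ne b$, put $\mu_i=\int e_ae_b$, where $i=e_a(b) \in \{0,1\}$. Define $r,s \in k$ by $r+s=\mu_1-\mu_0$ and $rs=\mu_0-d$. We call these the \emph{eigenvalues} of the measure. Evaluating at each vertex gives the first identity below, and the second follows since $(T^2f)(x)=\int Te_x \cdot f$:
\begin{equation} \label{eq:quad}
Te_a=\mu_0+(r+s)e_a-rs\,\delta_a, \qquad (T-r)(T-s)=\mu_0 J.
\end{equation}

Let $\cE(A)$ be the algebra of operators generated by $T$, $J$, and multiplication by elements of $\cC(A)$. Let $\cJ(A)$ be the span of the operators $fJg$ with $f,g \in \cC(A)$. Since $T$ is self-adjoint, this is a two-sided ideal. It contains multiplication by $\delta_a$ for $a \in A$, as this is $\delta_aJ\delta_a$. We write $\equiv$ for congruence modulo $\cJ(A)$. A congruence persists when $A$ is enlarged.

\subsection{Leading terms}

Let $H$ be a finite set disjoint from $A$, with $|H| \ge 2$. Put
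\begin{displaymath}
V(H,A)=\cC(H \cup A) \Big/ \sum_{h \in H} \cC((H \cup A) \setminus \{h\}).
\end{displaymath}
This is a module over $\cE(A)/\cJ(A)$. All delta functions vanish in it, and the $e_He_B$ with $B \subset A$ form a basis. We drop the factor $e_H$, and so identify $V(H,A)$ with the space of functions on the types over $A$. If $A' \subset A$ then $V(H,A')$ is a $T$-stable subspace of $V(H,A)$.

Let $\theta(H)$ be the scalar by which $T$ acts on the line $V(H,\emptyset)$. By \eqref{eq:quad},
\begin{displaymath}
\theta(H) \in \{r,s\}.
\end{displaymath}
The action of $T$ on $V(H,A)$ is triangular in the basis $e_B$, with diagonal entries $\theta(H \cup B)$. It is diagonalizable if $r \ne s$.

\subsection{Two operations} \label{ss:ops}

Passing to the complementary measure replaces $T$ by $J-1-T$. Hence the function $\ol{\theta}$ of the complement satisfies $\ol{\theta}(\ol{H})=-1-\theta(H)$.

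The neighbors of a vertex $a$ form a Rado graph, and so do its non-neighbors other than $a$. By Proposition~\ref{prop:int}, the integral restricts to a measure on each. We call these the \emph{first} and \emph{second localizations}, and write $\theta'$ and $\theta''$ for their functions $\theta$. Their adjacency operators are $e_aTe_a$ and $M_aTM_a$. Thus if $a$ is adjacent to all of $H$, then $\theta'(H)$ is the diagonal entry of $T$ on $V(H,\{a\})$ at the type $\{a\}$, in the basis $1_p$. If $a$ is adjacent to none of $H$, then $\theta''(H)$ is the diagonal entry at the type $\emptyset$.

\subsection{A product formula} \label{ss:product}

In \S \ref{ss:product} only, $r$ denotes an arbitrary scalar. Put
\begin{displaymath}
S=T-r, \qquad \sigma_a=e_a-r\delta_a, \qquad \rho=r^2+r.
\end{displaymath}
Then $(Sf)(x)=\int \sigma_xf$ and $\sigma_a^2=\sigma_a+\rho\delta_a$. Take one variable $y_{ab}$ for each unordered pair in a $j$-element set. Let $\phi_j$ be the multilinear polynomial whose value at the adjacency matrix of a graph $B$ is $\int \prod_{b \in B} \sigma_b$. It is invariant under permutations of the vertices. We write $\partial_{ab}$ for the derivative in $y_{ab}$. For a function $\alpha$ on pairs of types over $A$, put $\alpha \star S=\sum \alpha(p,q) 1_pS1_q$.

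\begin{lemma} \label{lem:product}
Let $|A|=j$.
\begin{enumerate}
\item If $\alpha \star S+\beta \equiv 0$, where $\beta$ is a function on types, then $\alpha=0$ and $\beta=0$.
\item We have $Se_AS \equiv \alpha_A \star S+\beta_A$, where, as functions of the types of $x$ and $z$,
\begin{displaymath}
\alpha_A=\partial_{xz}\phi_{j+2}, \qquad \beta_A=\phi_{j+1}+\rho \prod_{a \in A} y_{xa}-\phi_{j+2}^{\rm tw}.
\end{displaymath}
Here $\phi_{j+1}$ is taken on $A \cup \{x\}$, and $\phi_{j+2}$ on $A \cup \{x,z\}$. The superscript denotes the substitution $y_{xz}=-r$ and $y_{za}=y_{xa}$ for $a \in A$.
\item If $H=\{h,h'\}$ then $Se_A \in V(H,A)$ is the function $\partial_{xh}\partial_{xh'}\phi_{j+3}$ of the type of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operator here has the form $f \mapsto \int K(-,z)f(z)\,dz$. Its kernel $K$ is recovered by applying it to delta functions. The elements of $\cJ(A)$ are given by those $G(A)$-invariant kernels that, for $x,z \notin A$, depend only on the types of $x$ and $z$.

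(a) Two vertices of given types can be chosen adjacent or non-adjacent, so $\alpha=0$. Two vertices of the same type can be chosen equal or distinct, so $\beta=0$.

(b) We may replace $e_A$ by $\sigma_A=\prod_{a \in A} \sigma_a$. By self-adjointness, the kernel of $S\sigma_AS$ is $\int \sigma_x\sigma_z\sigma_A$. For distinct $x,z \notin A$, this equals $\phi_{j+2}|_{y_{xz}=0}+\alpha_A\sigma_x(z)$, and the first term depends only on the types. For $x=z$, this expression becomes $\phi^{\rm tw}_{j+2}$, while the kernel is $\phi_{j+1}+\rho\, e_A(x)$. The difference is $\beta_A$.

(c) At $x \notin H \cup A$, the function $S\sigma_{H \cup A}$ has value $\phi_{j+3}$. Passing to $V(H,A)$ extracts the coefficient of $y_{xh}y_{xh'}$.
\end{proof}

\section{Existence of the measures} \label{s:exist}

In \S \ref{s:exist}, we construct the measures in Theorem~\ref{mainthm}. The field $k$ is arbitrary.

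\begin{theorem} \label{thm:exist}
The integral with the moments in Theorem~\ref{mainthm} is a measure if and only if $m\ell=0$. In this case $\theta(H) \in \{-1,n-1\}$. For $n \ne 0$, the value $n-1$ is taken exactly when $H$ is complete (for $\kappa$), when $H$ is connected (for $\gamma$), and when $\ol{H}$ is disconnected (for $\eta$).
\end{theorem}

Let $\cP \subset \cC$ be the span of the $N_B$. It is a subalgebra, and the $M_B$ also form a basis of it. Regard $\chi$ as a linear form on $\cP$ by $\chi(N_B)=\chi(B)$. By inclusion--exclusion, $\gamma(M_B)=1-\comp(B)$. For $f \in \cP$, put $(Qf)(x)=\chi(N_xf)$. For $f \in \cC(A)$, let $\omega_1(f)$ and $\omega_0(f)$ be the values of $f$ at the types $A$ and $\emptyset$. These do not depend on $A$, and define algebra homomorphisms $\cC \to k$.

\begin{lemma} \label{lem:Q}
The operator $Q$ preserves $\cP$, and is given by
\begin{align*}
QN_B &= \kappa(B)N_B && \text{if $\chi=\kappa$}, \\
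QM_B &= \textstyle 1-\comp(B)+\sum_C M_C && \text{if $\chi=\gamma$}, \\
QN_B &= \textstyle N_B-\sum_C N_C && \text{if $\chi=\eta$}.
\end{align*}
In the second formula, $C$ runs over the components of $B$. In the third, it runs over the components of $\ol{B}$ with at least two vertices. Moreover, $\omega_1Q=\chi$ and $\omega_0Q=\omega_0$, and the form $\chi(f \cdot Qg)$ is symmetric.
\end{lemma}

\begin{proof}
The first formula is clear. For the second, $(QM_B)(x)=\comp(B \cup \{x\})-\comp(B)$, and the components of $B \cup \{x\}$ not containing $x$ are the $C$ with $M_C(x)=1$. For the third, consider the complement of $B \cup \{x\}$. Its components of size at least two not containing $x$ are the $C$ with $N_C(x)=1$, and the component of $x$ is a singleton exactly when $N_B(x)=1$. These descriptions hold for $x \in B$ too. The identities for $\omega_1Q$ and $\omega_0Q$ follow from the formulas.

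It remains to prove symmetry. We have $\kappa(N_A \cdot QN_B)=\kappa(A \cup B)$. Say that two sets are \emph{apart} if they are disjoint and no edge joins them. If $C$ is connected and non-empty, then $\comp(A \cup C)-1$ counts the components of $A$ that are apart from $C$. Thus
\begin{displaymath}
\gamma(M_A \cdot QM_B)=(1-\comp(A))(1-\comp(B))-X,
\end{displaymath}
where $X$ counts the pairs, consisting of a component of $A$ and one of $B$, that are apart. In the same way $\eta(N_A \cdot QN_B)=\eta(A \cup B)+Y$, where $Y$ counts the pairs of components of $\ol{A}$ and $\ol{B}$, both of size at least two, that are apart in $\ol{\Omega}$. All three expressions are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Put $S=T+1$, so that $(Sf)(x)=\int N_xf$. The identity $\int f \cdot Sg=\int Sf \cdot g$ is automatic if $f$ or $g$ is a delta function. On $\cP$ we have
\begin{equation} \label{eq:model}
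\textstyle \int f=n\chi(f)+m\omega_1(f)+\ell\omega_0(f), \qquad Sg=nQg+m\omega_1(g).
\end{equation}
By Lemma~\ref{lem:Q}, for $f,g \in \cP$ we obtain
\begin{align*}
\textstyle \int f \cdot Sg ={}& n^2\chi(f \cdot Qg)+nm\big(\omega_1(f)\chi(g)+\chi(f)\omega_1(g)\big) \\
&+n\ell\,\omega_0(fg)+m^2\omega_1(fg)+m\ell\,\omega_0(f)\omega_1(g).
\end{align*}
Every term but the last is symmetric, and the last is symmetric exactly when $m\ell=0$. The values of $\theta$ are read off from the formulas for $Q$.
\end{proof}

The condition $m\ell=0$ is already forced by the pair $(f,g)=(1,N_a)$. It therefore holds for any measure that has these moments on graphs with at most two vertices.

\section{Graphs with three vertices} \label{s:three}

In \S \ref{s:three}, we divide measures into two kinds. The computation is a version of the analysis of subconstituents of strongly regular graphs in \cite{CGS}. We take $k$ algebraically closed in \S\S \ref{s:three}--\ref{s:bal}.

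Put $\theta_0=\theta(I_2)$ and $\theta_1=\theta(K_2)$, and label the eigenvalues so that $r=\theta_0$. A measure is \emph{balanced} if $\theta_0=\theta_1$, and \emph{split} otherwise. A split measure is \emph{normalized} if $\theta_0=-1$.

\begin{proposition} \label{prop:three}
Let $\nu$ be a measure.
\begin{enumerate}
\item Suppose $\nu$ is balanced. Put $S=T-r$, $u=s-r$, and $\rho=r^2+r$. There is a scalar $w$ such that
\begin{displaymath}
S^2 \equiv uS, \qquad Se_aS \equiv wS, \qquad 2w=u+\rho.
\end{displaymath}
\item If $\nu$ is split then $\theta_0=-1$ or $\theta_1=0$. Thus $\nu$ or $\ol{\nu}$ is normalized.
\item Suppose $\nu$ is normalized, and put $n=\theta_1+1 \ne 0$. There are $m$ and $\ell$ with $m\ell=0$ such that $\nu$ and $\nu^{\kappa}_{n,m,\ell}$ have the same moments on graphs with at most three vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_i=\int e_B$, where $B$ has three vertices and $i$ edges. Put $\Delta_i=t_{i+1}-t_i$ and $\beta_i=\mu_i-t_{2i}$. If $a \ne b$ and $i=e_a(b)$, then evaluating at each vertex gives
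\begin{displaymath}
T(e_ae_b)=t_i+\Delta_i(e_a+e_b)+\theta_ie_ae_b+\beta_i(\delta_a+\delta_b), \qquad \theta_i=\Delta_{i+1}-\Delta_i.
\end{displaymath}
Apply $T$ again and compare coefficients of $e_a$ using \eqref{eq:quad}. This gives the first equation below, and the second holds by definition:
\begin{equation} \label{eq:three}
\beta_i=-\theta_i\Delta_i, \qquad \beta_1-\beta_0=r+s-\Delta_0-\Delta_1.
\end{equation}
Index the two types over $a$ by their sizes. Lemma~\ref{lem:product}(b), with shift~0, gives
\begin{equation} \label{eq:TeT}
Te_aT \equiv \alpha \star T+\beta, \qquad \alpha(i,i')=\Delta_{i+i'}, \quad \beta(i)=\beta_i.
\end{equation}

(a) Put $w=\Delta_0$. Then $\Delta_i=w+ir$ and $\beta_i=-r(w+ir)$. Thus \eqref{eq:TeT} reads
\begin{displaymath}
Te_aT \equiv wT+r(e_aT+Te_a)-rw-r^2e_a,
\end{displaymath}
which is $Se_aS \equiv wS$. The other two relations are \eqref{eq:quad} and the second equation of \eqref{eq:three}.

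(b) Here $\theta_1=s \ne r$. Since $P_3$ contains both $I_2$ and $K_2$, we can write $P_3=H \cup \{a\}$ with $\theta(H)=\theta(P_3)$. Call this value $\theta$. Being diagonalizable, $T$ acts on $V(H,\{a\})$ as the scalar $\theta$. Evaluating \eqref{eq:TeT} at the two types gives
\begin{displaymath}
\Delta_0(\theta-r)=0, \qquad (\theta-s)(\theta-\Delta_1)=0.
\end{displaymath}
As $\Delta_1=\Delta_0+r$, both $\theta=s$ and $\theta=r$ imply $\Delta_0=0$. Now \eqref{eq:three} gives $s(r+1)=0$.

(c) Put $m=\mu_0$. From $r=-1$, $s=n-1$, and $\Delta_0=\beta_0=0$, we find
\begin{displaymath}
d=m+n-1, \quad \mu_1=m+n-2, \quad t_0=t_1=m, \quad t_2=m-1, \quad t_3=m+n-3.
\end{displaymath}
Hence $c(H)=n\kappa(H)+m$ for $1 \le |H| \le 3$. Put $\ell=c(\emptyset)-n-m$. Then $m\ell=0$ by the remark ending \S \ref{s:exist}.
\end{proof}

\section{Split measures} \label{s:split}

In \S \ref{s:split}, we classify the split measures.

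\subsection{Statement of results}

Fix a normalized measure $\nu$, with $n$, $m$, $\ell$ as in Proposition~\ref{prop:three}(c), and put $S=T+1$. Computing kernels from the moments on at most three vertices gives
\begin{equation} \label{eq:split}
S1=n+m, \qquad S^2=nS+mJ, \qquad SN_aS=nN_aSN_a+mJ.
\end{equation}
Say that a graph $H$ with $|H| \ge 2$ is \emph{active} if $\theta(H)+1=n$. Otherwise $\theta(H)+1=0$, and $H$ is \emph{inactive}. If $n=1$ then $\ol{\nu}$ is also normalized, and $H$ is active for $\ol{\nu}$ exactly when $\ol{H}$ is inactive for $\nu$.

\begin{theorem} \label{thm:split}
We have the following.
\begin{enumerate}
\item If $\ol{P}_3$ is active, then $n=1$ and $P_3$ is active. Thus $\ol{P}_3$ is inactive for $\ol{\nu}$.
\item If $\ol{P}_3$ is inactive, then $\nu=\nu^{\chi}_{n,m,\ell}$. Here $\chi=\kappa$ if $P_3$ is inactive, $\chi=\gamma$ if $P_3$ and $P_4$ are active, and $\chi=\eta$ if $P_3$ is active and $P_4$ is inactive.
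\end{enumerate}
\end{theorem}

\subsection{Comparison with a known measure} \label{ss:compare}

Let $\nu_0$ be one of the three measures $\nu^{\chi}_{n,m,\ell}$, with operator $S_0$ as in \eqref{eq:model}. Suppose that $\nu$ and $\nu_0$ have the same moments on graphs with fewer than $j$ vertices, where $j \ge 4$. Let $D$ be the integral of $\nu$ minus that of $\nu_0$, and put $D(H)=D(N_H)$. Then $D$ vanishes on $\cC(B)$ for $|B|<j$, and so $S=S_0$ on $\cC(B)$ for $|B| \le j-2$. Subtracting the two self-adjointness relations gives
\begin{equation} \label{eq:D}
D(f \cdot S_0g)=D(S_0f \cdot g) \qquad (f \in \cC(A),\ g \in \cC(B),\ |A|,|B| \le j-2).
\end{equation}
Call a graph with $j$ vertices \emph{exceptional} if it has no partition into two parts of size at least two, one active and one inactive for $\nu_0$.

\begin{lemma} \label{lem:exc}
An exceptional graph other than $K_j$ and $I_j$ is one of the following: $C_4$ or $\ol{C}_4$, if $j=4$; the cycle $C_j$, if $j \ge 5$ and $\chi=\gamma$; its complement $\ol{C}_j$, if $j \ge 5$ and $\chi=\eta$.
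\end{lemma}

\begin{proof}
If $j=4$, the edge set is a union of perfect matchings of $K_4$, which gives the claim. Let $j \ge 5$, and let $H$ be exceptional, with at least one edge and with a non-edge $\{a,b\}$.

Suppose $\chi=\kappa$. Removing the two ends of an edge leaves a complete graph with at least three vertices. This graph omits $a$ or $b$, so it has an edge disjoint from $\{a,b\}$. Removing the ends of that edge does not leave a complete graph, a contradiction.

Suppose $\chi=\gamma$. Removing the ends of any edge must leave a connected graph. If $H$ were disconnected, an edge in a largest component would violate this. If $H$ had a cut vertex $v$, so would an edge from $v$ to a largest component of $H \setminus \{v\}$. Thus $H$ is 2-connected. Now $H \setminus \{a,b\}$ is disconnected, and each of its components $C$ contains neighbors of both $a$ and $b$. Take a shortest path from $a$ to $b$ with interior in $C$. Its removal leaves a connected graph, possibly a single vertex. Hence the path covers $C$, and there is exactly one other component. It follows that $H$ is a cycle.

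The case $\chi=\eta$ follows by applying the previous paragraph to $\ol{H}$.
\end{proof}

\begin{lemma} \label{lem:compare}
Let $|H|=j$. Then $D(H)=0$, unless $H$ is one of the cycles or complements of cycles in Lemma~\ref{lem:exc}.
\end{lemma}

\begin{proof}
If $H=A \sqcup B$, with $A$ active and $B$ inactive, then \eqref{eq:D} for $N_A$ and $N_B$ gives $nD(H)=0$. It remains to treat $K_j$ and $I_j$. Let $|B|=j-1$ and put $g=(S-S_0)N_B$, so that $g(x)=D(B \cup \{x\})$. Note that $C_j$ and $\ol{C}_j$ contain neither $K_{j-1}$ nor $I_{j-1}$.

Let $B$ be complete and put $z=D(K_j)$. Then $g=z(N_B-\sum_{b \in B} \delta_b)$ and $SN_B=nN_B+m+g$. From \eqref{eq:split} we get $Sg=0$. The coefficient of $N_b$ in $Sg$ is $-z$, so $z=0$.

Let $B$ be edgeless and put $z=D(I_j)$. Then $g=zM_B$ and $SN_B=m+g$. From \eqref{eq:split} we get $(S-n)g=0$. For each of the three choices of $\chi$, Lemma~\ref{lem:Q} gives
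\begin{displaymath}
\textstyle (S-n)M_B=n\big(1-\sum_{b \in B} N_b-M_B\big)+(-1)^{j-1}zM_B.
\end{displaymath}
Applying $\omega_0$ to $(S-n)g=0$ thus gives $z^2=0$.
\end{proof}

\subsection{Four vertices}

Apply \S \ref{ss:compare} with $\chi=\kappa$ and $j=4$. Among graphs with four vertices, $D$ can be non-zero only on $C_4$ and $\ol{C}_4$. Taking the leading term of $x \mapsto D(B \cup \{x\})$ for $B=P_3$ and $B=\ol{P}_3$ gives
\begin{equation} \label{eq:four}
\theta(P_3)+1=-D(C_4), \qquad \theta(\ol{P}_3)+1=D(\ol{C}_4).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:split}(a)]
Suppose $\ol{P}_3$ is active. Let $B=\{a,b,c\}$ have the single edge $ab$. By \eqref{eq:four}, we have $SN_B=m+g$ with $g=n(M_aM_bN_c-\delta_c)$, and so $Sg=ng$ by \eqref{eq:split}. Expanding $M_aM_bN_c$ gives $S(M_aM_bN_c)=nN_c+g$. Therefore $Sg=ng+n(n-1)N_c$, and $n=1$.

We next show that $P_4$ is active. Take a path with vertices $h,a,b,h'$, in this order, and work in $V(H,\{a,b\})$ with $H=\{h,h'\}$. Here $S1=0$, $S^2=S$, and $Se_aS=e_aSe_a$, and the last relation also holds for $b$. Since $H \cup \{a\} \cong \ol{P}_3$, the function $Se_a-e_a$ is constant. Applying $Se_aS=e_aSe_a$ to~1 shows that $Se_a=e_a-1$. Likewise $Se_b=e_b-1$, so $S$ fixes $1-e_b$.

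Applying the same relation to $1-e_b$ shows that $S(e_a-e_ae_b)$ vanishes where $e_a=0$. Thus $S(e_ae_b)=-1$ where $e_a=0$, and by symmetry also where $e_b=0$. Hence $S(e_ae_b)=\lambda e_ae_b-1$, with $\lambda=\theta(P_4)+1$. The relation $S^2=S$ forces $\lambda=1$, so $P_4$ is active.

If $P_3$ were inactive, then $\ol{P}_3$ would be active for $\ol{\nu}$. By the above, $P_4$ would be active for both $\nu$ and $\ol{\nu}$. This is impossible, since $\ol{P}_4 \cong P_4$.
\end{proof}

\subsection{Larger graphs}

\begin{proof}[Proof of Theorem~\ref{thm:split}(b)]
By \eqref{eq:four}, the moments on four vertices are determined by $(n,m,\ell)$ and by whether $P_3$ is active. If $P_3$ is inactive, they are those of $\nu^{\kappa}_{n,m,\ell}$. Lemma~\ref{lem:compare} and induction on $j$ then give $\nu=\nu^{\kappa}_{n,m,\ell}$.

Suppose $P_3$ is active. For both $\nu^{\gamma}_{n,m,\ell}$ and $\nu^{\eta}_{n,m,\ell}$, the graph $P_3$ is active and $\ol{P}_3$ is inactive. So both agree with $\nu$ on graphs with at most four vertices. Take $\chi=\gamma$ and $j=5$. Only $D(C_5)$ can be non-zero, and $\theta(P_4)+1=n+D(C_5)$. Thus the moments on five vertices are determined by whether $P_4$ is active. Since $P_4$ is active for $\gamma$ and inactive for $\eta$, we see that $\nu$ agrees with the asserted measure on graphs with at most five vertices.

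Now let $j \ge 6$, and assume agreement on fewer than $j$ vertices. First let $\chi=\gamma$. By Lemma~\ref{lem:compare}, it suffices to show that $D(C_j)=0$. Suppose that $A$ is connected, that $B$ has two components $B_1$ and $B_2$, and that $2 \le |A|,|B| \le j-2$. Then \eqref{eq:D} for $M_A$ and $M_B$ gives
\begin{equation} \label{eq:MV}
D(M_{A \cup B})=D(M_{A \cup B_1})+D(M_{A \cup B_2}).
\end{equation}
Let $F$ consist of a cycle $v_0,\ldots,v_{j-1}$ and one more vertex $v$, adjacent to $v_0$ and $v_3$ only. We apply \eqref{eq:MV} twice, each time with $B_1=\{v_1,v_2\}$ and $A=F \setminus B$.
\begin{itemize}
\item Take $B_2=\{v\}$. Then $A \cup B_1=C_j$ and $|A \cup B_2|=j-1$, so $D(M_F)=(-1)^jD(C_j)$.
\item Take $B_2=\{v_4,v_5\}$. Then both $A \cup B_i$ have $j-1$ vertices, so $D(M_F)=0$.
\end{itemize}
Hence $D(C_j)=0$.

Finally, let $\chi=\eta$. Suppose that $A$ and $B$ are as above in $\ol{\Omega}$. Then \eqref{eq:D} for $N_A$ and $N_B$ shows that $D(A \cup B)$ is the sum of the $D(A \cup B_i)$ with $|B_i| \ge 2$. The same two partitions give $D(\ol{F})=D(\ol{C}_j)$ and $D(\ol{F})=0$. This completes the induction.
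\end{proof}

\section{Balanced measures} \label{s:bal}

In \S \ref{s:bal}, we classify the balanced measures. We assume $\operatorname{char}(k) \ne 2$; this is the only part of the proof that needs the assumption.

\subsection{Statement of results}

\begin{theorem} \label{thm:bal}
A balanced measure is $\nu^{\kappa}_{0,m,\ell}$ or its complement, for some $m$ and $\ell$ with $m\ell=0$.
\end{theorem}

Fix a balanced measure, with $S=T-r$, $u$, $w$, and $\rho$ as in Proposition~\ref{prop:three}(a). We use the polynomials $\phi_j$ of \S \ref{ss:product} for this $r$. We will show that $u=0$, then that $w=0$, and finally that the moments of non-empty graphs are constant, up to complement.

Say that $\phi_j$ has \emph{matching type} if none of its monomials contains two edges with a common vertex. By symmetry, it then equals $\sum_i q_i\pi_i$, where $\pi_i$ is the sum of the monomials of all matchings with $i$ edges. Since $Se_aS \equiv wS$, Lemma~\ref{lem:product}(a,b) shows that $\phi_3$ is $w\pi_1$ plus a constant.

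\begin{lemma} \label{lem:match}
Suppose $\phi_{j+2}$ has matching type and $|A|=j$. Then $Se_AS$ is congruent to a scalar multiple of $S$, and
\begin{displaymath}
\phi^{\rm tw}_{j+2}=\phi_{j+1}+\rho\prod_{a \in A} y_{xa}.
\end{displaymath}
\end{lemma}

\begin{proof}
The function $\alpha_A$ of Lemma~\ref{lem:product}(b) is constant. Hence $(Se_AS)S \equiv uSe_AS$ becomes $\beta_AS-u\beta_A \equiv 0$. By Lemma~\ref{lem:product}(a), we have $\beta_A=0$.
\end{proof}

\subsection{The eigenvalues are equal}

In the next two lemmas we assume $u \ne 0$. Write $\theta(H)=r+u\epsilon(H)$, with $\epsilon(H) \in \{0,1\}$. The operator $S$ on $V(H,A)$ is diagonalizable, and its rank is the integer $\sum_{B \subset A} \epsilon(H \cup B)$.

\begin{lemma} \label{lem:rank}
We have $\epsilon(H)+\epsilon(H \cup \{a\}) \le 1$. The diagonal entry of $S$ on $V(H,\{a\})$ at the type $\{a\}$ is $w$ times this sum.
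\end{lemma}

\begin{proof}
If $S$ had rank two, then $Se_aS=wS$ would make $e_a$ a scalar, which it is not. If $S$ has rank one, the same relation says that $e_aS$ has trace $w$.
\end{proof}

\begin{lemma} \label{lem:eps}
The function $\epsilon$ vanishes on graphs with three vertices.
\end{lemma}

\begin{proof}
Suppose $\epsilon(H \cup \{a\})=1$, with $|H|=2$. Choose $b \notin H \cup \{a\}$ with the same type over $H$ as $a$. We are free to choose $i=e_a(b)$. In $V(H,\{a,b\})$ we have $S1=0$. By Lemma~\ref{lem:rank}, we also have $Se_a=g_a$, where $g_a=w-u+ue_a$, and similarly for $b$. Applying $Se_bS=wS$ to $e_a$ gives
\begin{displaymath}
(w-u)g_b+uS(e_ae_b)=wg_a.
\end{displaymath}
Exchanging $a$ and $b$ and subtracting, we find $(2w-u)(g_a-g_b)=0$. Thus
\begin{displaymath}
u=2w, \qquad \rho=0, \qquad g_a=w(2e_a-1), \qquad S(e_ae_b)=w(e_a+e_b-1).
\end{displaymath}
Denote the types over $\{a,b\}$ by $11$, $10$, $01$, $00$, according to the values of $e_a$ and $e_b$. In the basis $1_p$, the matrix of $S$ has $w$ on the diagonal, $-w$ between complementary types, and~0 elsewhere. Put $\alpha=\alpha_{\{a,b\}}=\partial_{xz}\phi_4$. Comparing off-diagonal entries in Lemma~\ref{lem:product}(b) gives
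\begin{displaymath}
\alpha(11,00)=w, \qquad \alpha(10,01)=0.
\end{displaymath}

Let $\epsilon_h$ be the value of $\epsilon$ on the graph with three vertices and $h$ edges. Lemmas~\ref{lem:product}(c) and~\ref{lem:rank} give $\partial_{xb}\partial_{xz}\phi_4=\epsilon(\{a,b,z\})\,w(2y_{xa}-1)$, and the same holds with $x$ and $z$ exchanged. Hence
\begin{displaymath}
\alpha(11,q)-\alpha(10,q)=w\epsilon_{i+|q|}, \qquad \alpha(p,00)-\alpha(p,01)=w\epsilon_{i+|p|}.
\end{displaymath}
Compute $\alpha(11,00)-\alpha(10,01)$ through $(10,00)$, and again through $(11,01)$. We obtain $\epsilon_i+\epsilon_{i+1}=\epsilon_{i+1}+\epsilon_{i+2}=1$. This holds for $i=0$ and $i=1$, so $\epsilon_0,\ldots,\epsilon_3$ alternate.

Since $\rho=0$, we may pass to the complement and assume $r=-1$; this preserves the alternation and the relation $u=2w$. By Lemma~\ref{lem:rank}, the first localization satisfies
\begin{displaymath}
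\theta'(B)=-1+w(\epsilon(B)+\epsilon(B^+)).
\end{displaymath}
Thus $\theta'(I_2)=-1+w\epsilon_2$ and $\theta'(K_2)=-1+w\epsilon_3$, so the localization is split. Proposition~\ref{prop:three}(b) excludes $(\epsilon_2,\epsilon_3)=(1,0)$. Therefore $\epsilon_1=\epsilon_3=1$ and $\epsilon_2=0$, the localization is normalized, and $\ol{P}_3$ is active for it. On the other hand, $P_3^+$ contains a triangle, so $\epsilon(P_3^+)=0$ by Lemma~\ref{lem:rank}. Hence $P_3$ is inactive for the localization. This contradicts Theorem~\ref{thm:split}(a).
\end{proof}

\begin{proposition} \label{prop:u}
Every balanced measure has $u=0$.
\end{proposition}

\begin{proof}
Suppose $u \ne 0$. By Lemma~\ref{lem:eps}, we have $S=0$ on $V(H,\{a\})$ when $|H|=2$. So $\phi_4$ has matching type, by Lemma~\ref{lem:product}(c). Now let $|H| \ge 2$ be arbitrary. By Lemma~\ref{lem:match}, on $V(H,\{a,b\})$ we have $S1_pS=w_pS$ for scalars $w_p$, which we can take to have sum $u$. Some $w_p$ is non-zero, so $S$ has rank at most one. Choosing $b$ with the same type over $H$ as $a$, we find $\epsilon(H \cup \{a\})=0$.

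Thus $\epsilon$ vanishes identically, and $S=0$ on every $V(H,A)$. Consequently every $\phi_j$ has matching type. Apply Lemma~\ref{lem:match} with $|A|=3$. The left side has degree at most two in the variables $y_{xa}$, so $\rho=0$. Next take $A=\{a,b\}$, and write $\phi_4=q_0+q_1\pi_1+q_2\pi_2$. The coefficients of $y_{xa}y_{xb}$, $y_{xa}$, and $y_{ab}$ give
\begin{displaymath}
2q_2=0, \qquad 2q_1=w, \qquad q_1-rq_2=w.
\end{displaymath}
Hence $w=0$, and so $u=2w-\rho=0$, a contradiction.
\end{proof}

\subsection{The nilpotent case}

We now know that $S^2 \equiv 0$ and $\rho=2w$.

\begin{lemma} \label{lem:w}
We have $w=\rho=0$.
\end{lemma}

\begin{proof}
Suppose $w \ne 0$. Then $\rho \ne 0$, so $r \notin \{0,-1\}$. Since $Se_aS \equiv wS$ and $SM_aS \equiv -wS$, the two localizations have eigenvalues $\{r,r+w\}$ and $\{r,r-w\}$. Both are split, by Proposition~\ref{prop:u}. Choose a pair $H$ of neighbors of $a$ with $\theta'(H)=r+w$, and let $i$ be its number of edges. The other graph on two vertices has $\theta'=r$, so Proposition~\ref{prop:three}(b) gives $r+w=i-1$.

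Choose $b \notin H \cup \{a\}$ with no neighbor in $H$, and work in $V(H,\{a,b\})$. As $S$ is strictly triangular, $S1=0$ and $Se_a$ is constant. This constant is $\theta'(H)-r=w$. Applying $Se_bS=wS$ to $e_a$ gives $Se_b=w$. Thus $S(1-e_b)=-w$ and $\theta''(H)=r-w$. Proposition~\ref{prop:three}(b) now gives $r-w=i-1$. Hence $2w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Since $\rho=0$, we may pass to the complement and assume $r=-1$. Then $\sigma_a=N_a$, so the $\phi_j$ are the moments. We have $S^2 \equiv 0$ and $Se_aS \equiv 0$. By Lemma~\ref{lem:product}(a,b), the polynomials $\phi_1$, $\phi_2$, and $\phi_3$ are all equal to a constant $m$.

Let $j \ge 4$ and suppose $\phi_1=\cdots=\phi_{j-1}=m$. Take $|H|=2$ and $|A|=j-3$, and work in $V(H,A)$. By Lemma~\ref{lem:product}(b), we have $SfS=0$ for every function $f$ on types. By Lemma~\ref{lem:product}(c), we have $Se_B=0$ for $B \subsetneq A$. Put $g=Se_A$. Then $S1_p=\pm g$ for each type $p$, and so
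\begin{displaymath}
0=S1_pSe_A=\pm g(p)g.
\end{displaymath}
Thus $g=0$, and $\phi_j$ has matching type by Lemma~\ref{lem:product}(c).

Write $\phi_j=\sum q_i\pi_i$. Lemma~\ref{lem:match} gives $\phi_j^{\rm tw}=m$. Suppose $\phi_j$ is not constant, and let $i \ge 1$ be its degree. If $i=1$, then $y_{xa}$ has coefficient $2q_1$ in $\phi_j^{\rm tw}$. If $i \ge 2$, then the product of $y_{xa}y_{xb}$ with a matching of $i-2$ edges on the remaining vertices has coefficient $2q_i$. Both cases are impossible. Hence $\phi_j=m$.

By induction, $c(H)=m$ for every non-empty $H$. Put $\ell=c(\emptyset)-m$. Then $m\ell=0$ by Theorem~\ref{thm:exist}.
\end{proof}

\section{The space of measures} \label{s:space}

In \S \ref{s:space}, we deduce the results stated in the introduction. We continue to assume $\operatorname{char}(k) \ne 2$.

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
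Existence and uniqueness follow from Proposition~\ref{prop:int} and Theorem~\ref{thm:exist}. Let $\nu$ be a measure, and extend scalars to an algebraic closure of $k$. If $\nu$ is balanced, apply Theorem~\ref{thm:bal}. If it is split, then by Proposition~\ref{prop:three}(b) and Theorem~\ref{thm:split}(a), one of $\nu$ and $\ol{\nu}$ is normalized with $\ol{P}_3$ inactive. Theorem~\ref{thm:split}(b) applies to that measure. In each case the parameters lie in $k$, since $m=c(I_2)$, $n=c(K_1)-m$, and $\ell=c(\emptyset)-c(K_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
As integrals, $\nu^{\chi}_{n,m,\ell}=\nu^{\chi}_{n,0,0}+m\omega_1+\ell\omega_0$. We recover $m$ as $\int N_aN_b$ for a non-edge $\{a,b\}$, and $\ell$ as $\int M_aM_b$ for an edge. Complementation exchanges these two quantities, and also exchanges $\omega_1$ and $\omega_0$. Thus the space of measures is the product of the curve $m\ell=0$ with the union of the three lines $L_{\chi}=\{\nu^{\chi}_{n,0,0}\}$ and their complements $\ol{L}_{\chi}$.

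On $L_{\chi}$ we have $(\theta_0,\theta_1)=(-1,n-1)$. The three lines $L_{\chi}$ meet at $n=0$, and are distinguished elsewhere by $\theta(P_3)$ and $\theta(P_4)$. On $\ol{L}_{\chi}$ we have $(\theta_0,\theta_1)=(-n,0)$. So a line of the first kind can meet one of the second only where $n=1$ on both. For $\ol{\nu}^{\kappa}_{1,0,0}$ the graph $\ol{P}_3$ is active, so this measure lies on no $L_{\chi}$. For the other two, Theorem~\ref{thm:split}(b) gives
\begin{displaymath}
\ol{\nu}^{\gamma}_{1,0,0}=\nu^{\eta}_{1,0,0}, \qquad \ol{\nu}^{\eta}_{1,0,0}=\nu^{\gamma}_{1,0,0}.
\end{displaymath}
These are the two further intersection points.
\end{proof}

This proof distinguishes any two measures using only the moments of graphs with at most five vertices. Five are needed, since $\nu^{\gamma}_{n,m,\ell}$ and $\nu^{\eta}_{n,m,\ell}$ agree on smaller graphs.

\subsection{Support}

Write $\nu(H)=\nu(\emptyset \to H)$. A measure is \emph{regular} if this is never zero.

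\begin{proposition}
Every measure satisfies $\nu(P_3)=0$ or $\nu(\ol{P}_3)=0$.
\end{proposition}

\begin{proof}
Build $P_3$ by adding its two ends and then its middle vertex. This gives $\nu^{\chi}_{n,m,\ell}(P_3)=(n+m+\ell) \cdot \ell \cdot m=0$. Now apply Theorem~\ref{mainthm}.
\end{proof}

Thus the graphs on which a given measure is non-zero are all disjoint unions of complete graphs, or are all complete multipartite. For example, the pentagon is a homogeneous graph that contains both $P_3$ and $\ol{P}_3$. In characteristic~0, its counting measure therefore does not extend to $\fG$.

\subsection{The oligomorphic group}

\begin{proposition}
If $\operatorname{char}(k)=0$, then the $k$-valued measures for $G$, in the sense of \cite{HS}, correspond bijectively to the measures in Theorem~\ref{mainthm} and their complements.
\end{proposition}

\begin{proof}
Measures on $\fG$ are the same as measures for $G$ relative to the subgroups $G(A)$ \cite[Theorem~6.9]{HS}. Every open subgroup of $G$ lies between the pointwise and setwise stabilizers of a finite set \cite{Cam}, and so contains some $G(A)$ with finite index. Under this condition, relative and absolute measures coincide in characteristic~0 \cite[Proposition~2.10]{NS}.
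\end{proof}

\end{document}
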